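# The Lin–Ni–Takagi problem with nonlocal Neumann conditions: critical exponent, location of spikes, and a Liouville theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(-\Delta)^su+\lambda u=u^p$ with the exterior Neumann condition of Dipierro, Ros-Oton and Valdinoci. At the critical exponent, on any bounded $C^2$ domain of dimension $n\ge3$, least energy solutions exist for all $\lambda>0$ if and only if $s\ge1/2$. They then concentrate at maxima of the mean curvature. For $s<1/2$, subcritical least energy solutions concentrate at maxima of the *nonlocal* mean curvature. We also prove the subcritical Liouville theorem in half-spaces, and in all cones. It yields a priori bounds and rigidity, in the whole subcritical range, for every nonnegative superposition of fractional Laplacians.

## 1. Introduction

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be a bounded domain. Dipierro, Proietti Lippi, Sportelli and Valdinoci [DPSV] found nontrivial solutions of subcritical Neumann problems for
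$$L_{\alpha,\mu}=-\alpha\Delta+\int_{(0,1)}(-\Delta)^s\,d\mu(s),$$
where $\alpha\ge0$ and $\mu$ is a finite nonnegative measure. The model problem is
$$L_{\alpha,\mu}u+\lambda u=u^p,\quad u\ge0\quad\text{in }\Omega,\qquad\text{with homogeneous Neumann conditions.}\tag{1}$$
For $\lambda>0$ it always has the constant solution $\lambda^{1/(p-1)}$. The real questions are when nonconstant solutions exist and what they look like.

For the Laplacian there are three classical answers.

* For subcritical $p$, solutions are bounded a priori and are constant for small $\lambda$ [LNT].
* As $\lambda\to\infty$, least energy solutions concentrate where the mean curvature is largest [NT, APY].
* At the critical exponent, least energy solutions exist for every $\lambda$ [AM, W].

These results rest on even reflection across a hyperplane, which is unavailable for the nonlocal Neumann condition. We prove nonlocal counterparts of all three.

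### Setting

Let $K(x)=c_{n,s}|x|^{-n-2s}$ be the kernel of $(-\Delta)^s$, where $0<s<1$ and $c_{n,s}\asymp s(1-s)$. For an open set $D$, put $Q_D=\mathbb R^{2n}\setminus(D^c\times D^c)$ and
$$\mathcal E_D(u,v)=\frac12\iint_{Q_D}(u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy,\qquad \mathcal E_D(u)=\mathcal E_D(u,u).$$
Functions are defined on all of $\mathbb R^n$. The natural exterior condition for this form is the Neumann condition of [DRV]:
$$\int_D(u(x)-u(y))K(x-y)\,dy=0\qquad(x\notin\overline D).\tag{2}$$

Write $\mathbb H=\{x_n>0\}$, $\mathbb H^-=\{x_n<0\}$ and $2^*=2n/(n-2s)$. For $2<q\le2^*$ let
$$S_\lambda=\inf_u\frac{\mathcal E_\Omega(u)+\lambda\int_\Omega u^2}{\|u\|_{L^q(\Omega)}^2},\qquad S(D)=\inf_u\frac{\mathcal E_D(u)+m\int_Du^2}{\|u\|_{L^q(D)}^2}\quad(D=\mathbb H,\ \mathbb R^n),$$
where $m=1$ if $q<2^*$ and $m=0$ if $q=2^*$. Minimizers are always taken nonnegative and of unit $L^q$ norm. Up to a factor, minimizers of $S_\lambda$ are the least energy solutions of (1) for the operator $(-\Delta)^s$ and $p=q-1$.

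For $\Omega$ of class $C^2$ and $z\in\partial\Omega$, define
$$\mathcal H_s(z)=\begin{cases}\mathrm{P.V.}\displaystyle\int(1_{\Omega^c}-1_\Omega)(y)K(y-z)\,dy,&s<1/2,\\ \text{the sum of the principal curvatures at }z,&s\ge1/2.\end{cases}$$
Both are positive for a ball. The first is the nonlocal mean curvature of [CRS].

### Results

**Theorem A (critical exponent).** Let $\Omega$ be of class $C^2$ and $q=2^*$. Then $S_\lambda\le S(\mathbb H)$, and $S_\lambda$ is attained whenever the inequality is strict.

(a) If $s\ge1/2$ and $n\ge3$, then $S_\lambda<S(\mathbb H)$ for every $\lambda>0$. The minimizers are nonconstant for large $\lambda$.

(b) If $s<1/2$, there is $\lambda_*\in(0,\infty)$ such that $S_\lambda<S(\mathbb H)$ for $\lambda<\lambda_*$, while $S_\lambda$ is not attained for $\lambda>\lambda_*$. Moreover, the following sharp Sobolev inequality holds:
$$S(\mathbb H)\|u\|^2_{L^{2^*}(\Omega)}\le\mathcal E_\Omega(u)+\lambda_*\|u\|^2_{L^2(\Omega)}.$$

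**Theorem B (location of spikes).** Let $\Omega$ be of class $C^2$. Assume either that $q<2^*$ and $s\le1/2$, or that $q=2^*$, $s\ge1/2$ and $n\ge3$. Let $u_k$ minimize $S_{\lambda_k}$, with $\lambda_k\to\infty$. Then, along a subsequence, $u_k^q1_\Omega\,dx\rightharpoonup\delta_z$, where $z\in\partial\Omega$ and
$$\mathcal H_s(z)=\max_{\partial\Omega}\mathcal H_s.$$

**Theorem C (Liouville theorem).** Let $\mathcal C$ be any nonempty open cone with vertex $0$, for instance $\mathbb H$ or $\mathbb R^n$. Let $1<p<\frac{n+2s}{n-2s}$. Suppose that $0\le u\in L^\infty_{\rm loc}(\mathbb R^n)$ has finite energy on bounded subsets of $Q_{\mathcal C}$, and that $\int u(1+|x|)^{-n-2s}<\infty$. If
$$\mathcal E_{\mathcal C}(u,\phi)=\int_{\mathcal C}u^p\phi$$
for all bounded, compactly supported $\phi$ with $\mathcal E_{\mathcal C}(\phi)<\infty$, then $u=0$.

For the last theorem, let $\nu=\mu+\alpha\delta_1\neq0$ and $\bar s=\sup\operatorname{supp}\nu$. As in [DPSV], weak solutions of (1) are defined by the form $\alpha\int_\Omega\nabla u\cdot\nabla v+\int\mathcal E_\Omega(u,v)\,d\mu(s)$.

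**Theorem D (a priori bounds and rigidity).** Let $\Omega$ be of class $C^1$, and let $p>1$ satisfy $(n-2\bar s)p<n+2\bar s$. There are $C,\lambda_0>0$ such that, for all $\lambda>0$, every weak solution of (1) satisfies
$$\|u\|_{L^\infty(\Omega)}\le C\lambda^{1/(p-1)}.$$
Every solution is constant if $\lambda<\lambda_0$. A nonconstant solution exists for all large $\lambda$.

### Previous results

*Critical exponent.* Musina and Nazarov [MN] showed that $S(\mathbb H)$ is attained if $S(\mathbb H)<S(\mathbb R^n)$. Cinti, Talluri and Weth [CTW] and DelaTorre, Dipierro, Pistoia and Valdinoci [DDPV] proved this strict inequality for all $n>2s$.

The bounded domain problem is posed in [DDPV, §1.2], where work on it is announced. The authors expect $S(\mathbb H)$ to be the compactness threshold. They ask when $S_\lambda<S(\mathbb H)$ for large $\lambda$ and where solutions concentrate, and they anticipate a role for the classical or nonlocal mean curvature. Theorems A and B answer these questions for $n\ge3$.

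An earlier existence statement in [GT1] asserts a level below $2^{-2s/n}S(\mathbb R^n)$ for large $\lambda$. By Lemma 3.2 of that paper, this number is at most $S(\mathbb H)$. For $s<1/2$, the asserted level bound is therefore incompatible with Theorem A(b). We do not use [GT1].

*Subcritical spikes.* Nonconstant solutions were constructed in [BMPS], and their asymptotics were studied in [GT2]. Half-space ground states are unique and nondegenerate in a weakly nonlocal regime [DMV]. To my knowledge, the concentration point had not been identified for any $s<1$.

*Liouville theorem and a priori bounds.* The half-space Liouville theorem was known only for $n=1$, $s<1/2$ and bounded solutions of finite energy [CTW]. The range of $p$ in Theorem C is sharp, since the critical $S(\mathbb H)$ is attained. Cinti and Colasuonno [CC] proved a priori bounds and rigidity for a single fractional Laplacian in part of the subcritical range.

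*What is not proved here.* We do not treat the critical case with $n=2$ and $s\ge1/2$. For $q<2^*$ and $s>1/2$, our proof shows that the spike maximizes $\gamma(w)\mathcal H_s$, with $\gamma(w)$ given by (16). We do not determine the sign of $\gamma(w)$ in that case.

## 2. Preliminaries

Fix a radially nonincreasing $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and put $\chi_R=\chi(\cdot/R)$. We use the elementary facts
$$\mathcal E_D(\eta u)=\mathcal E_D(u,\eta^2u)+\frac12\iint_{Q_D}u(x)u(y)(\eta(x)-\eta(y))^2K(x-y),\tag{3}$$
$$\int(\chi_R(x)-\chi_R(y))^2K(x-y)\,dy\le CR^{-2s}(1+|x|/R)^{-n-2s}.\tag{4}$$

**Density.** If $\mathcal E_{\mathbb H}(u)<\infty$ and $u\in L^r(\mathbb H)$ with $2\le r\le2^*$, then $u$ is a limit of $C_c^\infty(\mathbb R^n)$ functions in energy and in $L^r(\mathbb H)$.

Indeed, the even extension of $u|_{\mathbb H}$ has finite energy on $\mathbb R^n$, so it can be cut off and mollified. The remainder vanishes in $\mathbb H$, so its energy is a weighted $L^2(\mathbb H^-)$ norm. If $u$ has compact support, the approximants can be given uniformly bounded supports. Even extension also shows that $S(\mathbb H)>0$.

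**Exterior values.** By (2), exterior values are weighted averages of interior values. Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Then (2) gives
$$|u(x)|\le C\,\mathcal M(u1_D)(x)\tag{5}$$
wherever $\int_DK(x-y)\,dy\ge c\operatorname{dist}(x,D)^{-2s}$. Thus (5) holds a.e. if $D=\mathbb H$. If $D$ is a dilate of $\Omega$, it holds within distance $3\operatorname{diam}D$ of $D$, with $C$ independent of the dilation.

## 3. Proof of Theorem C

The Neumann problem in a cone is invariant under Kelvin transforms centred at the vertex. This permits the method of moving spheres [LZ], which we carry out on a cylinder. The weak maximum principles are in the spirit of [JW], and the last step is in the spirit of [DQ]. Suppose that $u\not\equiv0$.

**Step 1: the cylinder.** Write $x=e^t\theta$ and $\xi=(t,\theta)\in Y=\mathbb R\times S^{n-1}$, and regard $\mathcal C$ as a subset of $Y$. Put
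$$\beta=\tfrac{n-2s}2,\qquad \sigma=2s-\beta(p-1)>0,\qquad v=e^{\beta t}u,$$
$$J(\xi,\xi')=c_{n,s}\max\{1_{\mathcal C}(\theta),1_{\mathcal C}(\theta')\}\,\big(2\cosh(t-t')-2\theta\cdot\theta'\big)^{-(n+2s)/2}.$$
In this section a prime denotes evaluation at $\xi'$. We have $1_{Q_{\mathcal C}}K\,dx\,dy=e^{\beta(t+t')}J\,d\xi\,d\xi'$. Taking $\phi=e^{-\beta t}\psi$ gives
$$\frac12\iint(v-v')(\psi-\psi')J+\int Vv\psi=\int_{\mathcal C}e^{\sigma t}v^p\psi,\tag{6}$$
where
$$V(\theta)=\int\big(\cosh\beta(t-t')-1\big)J\,d\xi'.$$
To check this, expand the product on $\{|t-t'|>\delta\}$, use that $J$ is even in $t-t'$, and let $\delta\to0$. The function $V$ is bounded above and below by positive constants.

**Step 2: a strong maximum principle.** Let $U\subset Y$ be open and let $0\le j\le J$ be symmetric. Let $z\ge0$ have the same local and tail integrability as $v$. Suppose that, for test functions compactly supported in $U$,
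$$\frac12\iint_{U^2}(z-z')(\psi-\psi')j+\int_Ubz\psi=\int_Ug\psi,$$
with $b,g$ locally bounded and $g\ge0$. We claim that
$$g(\xi)=0\quad\text{and}\quad\int_Uz'j(\xi,\xi')\,d\xi'=0\qquad\text{for a.e. }\xi\in\{z=0\}.\tag{7}$$

Take $\psi=\eta(1-z/\delta)^+$ with $0\le\eta\in C_c^\infty(U)$. The double integrand is bounded above by the integrable function $|z-z'||\eta-\eta'|j$. Fatou's lemma, as $\delta\to0$, gives
$$\int_{\{z=0\}}\eta\Big(g+\int_Uz'j\,d\xi'\Big)\le0.$$
This proves (7). Applied to (6), it shows that $v>0$ a.e., first in $\mathcal C$ and then in $Y$.

**Step 3: monotonicity.** For $\tau\in\mathbb R$ let $U=\{t<\tau\}$ and $\bar\xi=(2\tau-t,\theta)$. Put $\bar v(\xi)=v(\bar\xi)$, $w=w_\tau=v-\bar v$ and $\bar J(\xi,\xi')=J(\bar\xi,\xi')$. On $U^2$ we have $J\ge\bar J$, strictly if one of the points lies in $\mathcal C$. For test functions odd under the reflection, (6) reads
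$$\frac12\iint_{U^2}(w-w')(\psi-\psi')(J-\bar J)+\int_U\Big(V+2\int_U\bar J\,d\xi'\Big)w\psi=\int_{U\cap\mathcal C}\big(e^{\sigma t}v^p-e^{\sigma(2\tau-t)}\bar v^p\big)\psi.\tag{8}$$

Take $\psi=(w-\delta)^+$ in $U$, extended oddly. It has compact support, because $v\le Ce^{\beta t}$ in $U$. It has finite energy, because the integrands on the left of (8) for the pair $(\psi,\psi)$ are dominated by those for $(w,w)$.

Let $P_\tau=U\cap\{w>0\}$. The product $(w-w')(\psi-\psi')$ is nonnegative, and it is at least $w\psi$ when $\xi'\in U\setminus P_\tau$. Hence
$$\int_U\Big(V+\int_{Y\setminus P_\tau}J\,d\xi'-B\Big)w\psi\le0,\qquad B=p1_{\mathcal C}e^{\sigma t}v^{p-1}=p1_{\mathcal C}|x|^{2s}u^{p-1}.\tag{9}$$
Choose $T$ with $B<\inf V$ on $\{t<-T\}$. By (9), $P_\tau$ is null for $\tau\le-T$.

Suppose that $\tau_0=\inf\{\tau:|P_\tau|>0\}$ is finite. Then $z=-w_{\tau_0}\ge0$ in $U$. Step 2 applies to (8), with $j=J-\bar J$ and with $g>0$ a.e. in $U\cap\mathcal C$, since $\sigma>0$. So $z>0$ a.e., first in $U\cap\mathcal C$ and then in $U$.

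Since $w_\tau\to w_{\tau_0}$ in $L^1_{\rm loc}$, we get $|P_\tau\cap\{t>-T-1\}|\to0$ as $\tau\downarrow\tau_0$. For $\xi\in\mathcal C$, the kernel $J(\xi,\cdot)$ is not integrable near $\xi$. Therefore $\int_{Y\setminus P_\tau}J\,d\xi'\to\infty$, uniformly on $\mathcal C\cap\{-T\le t\le\tau_0+1\}$. On this set $B$ is bounded. So (9) forces $|P_\tau|=0$ for all $\tau$ slightly above $\tau_0$, a contradiction. Thus $v$ is nondecreasing in $t$.

**Step 4: conclusion.** By monotonicity, $\int_{\mathcal C\cap B_R}u^{p-1}\ge cR^{n-\beta(p-1)}$ for large $R$. On the other hand, test the equation with $\chi_R^2/(u+\delta)$, and apply (3) to $u+\delta$ with $\eta=\chi_R/(u+\delta)$. Letting $\delta\to0$ gives
$$\int_{\mathcal C}u^{p-1}\chi_R^2\le\mathcal E_{\mathcal C}(\chi_R)\le CR^{n-2s}.$$
This contradicts $\beta(p-1)<2s$. ∎

## 4. Proof of Theorem D

We use the Gidas–Spruck blow-up method, in a form that needs no boundary regularity theory. Fix $\sigma\in(0,\bar s)$ with $\bar q=2n/(n-2\sigma)>p+1$.

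On the unit cube,
$$[\phi]_{H^\sigma}^2\le C(1-s)[\phi]^2_{H^s}\qquad(\sigma\le s<1),\tag{10}$$
with $C$ independent of $s$; compare [BBM]. To see this, let $I_j$ be the integral of $|\phi(x)-\phi(y)|^2|x-y|^{-n-2}$ over $2^{-j-1}<|x-y|/\sqrt n\le2^{-j}$. Inserting midpoints gives $I_j\le I_{j+1}$. So $(1-b)\sum_j b^jI_j$ increases with $b\in(0,1)$, and we compare $b=4^{\sigma-1}$ with $b=4^{s-1}$.

The energy space therefore embeds in $L^{\bar q}(\Omega)$. Testing (1) with truncations of $u^{2b-1}$, $b\ge1$, gives
$$\|u\|_{b\bar q}^{2b}\le Cb^2\big(1+\|u\|_{p+1}^{p-1}\big)\|u\|_{b(p+1)}^{2b}.$$
Moser iteration yields
$$\|u\|_\infty\le C\|u\|_{p+1},\tag{11}$$
where $C$ depends on an upper bound for $\|u\|_{p+1}$ but not on $\lambda$. Exterior values are averages of interior ones, so they obey the same bound. If $\mu=0$, we set them to zero.

We claim that $\|u\|_\infty^{p-1}\le C(1+\lambda)$. Suppose instead that $M_k=\|u_k\|_\infty$ satisfies $M_k^{p-1}/(1+\lambda_k)\to\infty$.

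**Step 1: rescaling.** Define $\varepsilon_k\to0$ by $\int\varepsilon_k^{-2s}d\nu=M_k^{p-1}$. The probability measures $\nu_k=M_k^{1-p}\varepsilon_k^{-2s}\nu$ converge to $\delta_{\bar s}$. Let $L_k$, $K_k$ and $\mathcal E_k$ be the associated operator, jump kernel and Neumann form on $\Omega_k=\Omega/\varepsilon_k$. Then $v_k=u_k(\varepsilon_k\cdot)/M_k$ takes values in $[0,1]$, and
$$\mathcal E_k(v_k,\phi)=\int_{\Omega_k}\big(v_k^p-\lambda_kM_k^{1-p}v_k\big)\phi.$$
Write $\mathcal E_k(v,\phi)=\int\Gamma_k(v,\phi)\,dx$, where
$$\Gamma_k(v,\phi)(x)=\nu_k(\{1\})1_{\Omega_k}\nabla v\cdot\nabla\phi+\frac12\int1_{Q_{\Omega_k}}(v(x)-v(y))(\phi(x)-\phi(y))K_k(x-y)\,dy.$$
The kernels $K_k$ are radially nonincreasing, and $\int\min(1,|h|^2)K_k\le C$. Hence the suprema of $\Gamma_k(\chi,\chi)$ over the unit lattice cubes have bounded sum, uniformly in $k$ and over translates of $\chi$.

**Step 2: nonvanishing.** Let
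$$A(\ell)=\sup_y|\{v_k>\ell\}\cap\Omega_k\cap B_1(y)|,\qquad w=(v_k-\ell)^+.$$
For every translate of $\chi$, (3) and its local analogue give
$$\mathcal E_k(\chi w)\le\mathcal E_k(v_k,\chi^2w)+2\int_{\Omega_k}w\,\Gamma_k(\chi,\chi)\le CA(\ell).$$
Cover $\Omega_k$, with bounded overlap, by subsets uniformly bi-Lipschitz to the unit cube. By (10) and the Sobolev inequality,
$$A(h)\le C(h-\ell)^{-\bar q}A(\ell)^{\bar q/2}\qquad(h>\ell\ge0).$$
Since $\bar q>2$ and $A(1/2)>0$, De Giorgi iteration gives $A(1/4)\ge c>0$.

After rigid motions and along a subsequence, $\Omega_k$ therefore converges locally to $D\in\{\mathbb H,\mathbb R^n\}$, and $v_k$ converges weakly-$*$ in $L^\infty(\mathbb R^n)$ to some $v$ that is nonzero in $D$. The energy estimate with $\ell=0$ gives $\int_{B_R}\Gamma_k(v_k,v_k)\le C_R$. By (10) and compactness, we may assume that $v_k\to v$ a.e. in $D$.

**Step 3: the limit when $\bar s<1$.** The functions $1_{Q_{\Omega_k}}(v_k(x)-v_k(y))K_k^{1/2}$ converge weakly in $L^2(B_R\times\mathbb R^n)$ to the corresponding expression for $v$, $D$ and $\bar s$. With a fixed $\phi\in C_c^\infty$ in place of $v_k$, the convergence is strong. So $v$ solves the equation of Theorem C in $D$ with $s=\bar s$, for smooth test functions and hence, by density, for all of them. This is a contradiction.

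**Step 4: the limit when $\bar s=1$.** Now $\int_{|h|>\delta}K_k\to0$ for each $\delta>0$, and $L_k\psi\to-\Delta\psi$ in $L^1$ for $\psi\in C_c^\infty$. For $\zeta\in C_c^\infty(D)$ and $\phi\in C_c^\infty(\mathbb R^n)$,
$$\int\zeta\,\Gamma_k(v_k,\phi)=\frac12\int v_k\big[L_k(\zeta\phi)+\zeta L_k\phi-\phi L_k\zeta\big]\longrightarrow-\int v\operatorname{div}(\zeta\nabla\phi).$$
If $\operatorname{supp}\zeta\subset B_R$, the left side is bounded by $C_{R,\phi}\|\zeta\|_2$. Taking $\phi=x_i$ on $B_R$ shows that $v\in H^1(D\cap B_R)$.

Let $\operatorname{supp}\phi\subset B_{R-1}$. Choose $0\le\zeta\le1$ equal to $1$ at the points of $D\cap B_R$ farther than $\delta$ from $\partial D$. Then
$$\Big|\int(1-\zeta)\Gamma_k(v_k,\phi)\Big|\le C\sqrt\delta+o(1).$$
Indeed, the $\delta$-strip around $\partial D$ in $B_R$ is handled by Cauchy–Schwarz, and elsewhere only jumps longer than $\delta/2$ contribute.

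Hence $\int_D\nabla v\cdot\nabla\phi=\int_Dv^p\phi$. After even reflection, $v$ is a bounded positive solution of $-\Delta v=v^p$ in $\mathbb R^n$. For $n\ge3$ and $p<\frac{n+2}{n-2}$ there is none [GS]. For $n=2$, bounded superharmonic functions are constant, so there is none either. The claim follows.

**Step 5: conclusion.** The claim gives the stated bound for $\lambda\ge1$. For $\lambda\le1$, it makes the constant in (11) uniform, so $\|u\|_\infty\le C\|u\|_p$ by interpolation. Testing with $1$ gives $\int_\Omega u^p=\lambda\int_\Omega u$, whence $\|u\|_p\le C\lambda^{1/(p-1)}$.

Next test with $u-\bar u$, where $\bar u$ is the mean of $u$ on $\Omega$. The energy of $u$ is at most
$$\int_\Omega(u^p-\bar u^p)(u-\bar u)\le C\lambda\int_\Omega(u-\bar u)^2.$$
By the Poincaré inequality, $u$ is constant if $\lambda$ is small.

Finally, the quotient defining least energy solutions is attained, by compact embedding. For large $\lambda$, a bump of width $\varepsilon$ with $\int\varepsilon^{-2s}d\nu=\lambda$ has quotient $o(\lambda)$. Constants have quotient $c\lambda$. So the minimizer is nonconstant. ∎

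## 5. Blow-up of least energy solutions

From now on the operator is $(-\Delta)^s$ and $\Omega$ is of class $C^2$.

*Boundary coordinates* at $z\in\partial\Omega$ are orthonormal coordinates with origin $z$ and inner normal $e_n$. There is a small $\rho>0$, independent of $z$, and a volume-preserving map
$$\Phi(x)=(x',x_n+f(x'))\quad\text{such that}\quad \Phi(x)\in\Omega\iff x\in\mathbb H\qquad(|x|<8\rho).$$
Here $f(0)=0$, $\nabla f(0)=0$ and $|\nabla f|\le1/2$. The Hessian $D^2f$ is bounded and uniformly continuous, uniformly in $z$. The trace of $A=D^2f(0)$ is the sum of the principal curvatures.

Given $z_k\in\partial\Omega$ and $\varepsilon_k\to0$, we use boundary coordinates at $z_k$ and write
$$\Omega_k=\Omega/\varepsilon_k,\qquad\Phi_k(x)=\Phi(\varepsilon_kx)/\varepsilon_k.$$

A *ground state* is a minimizer $w$ of $S(\mathbb H)$. By (2), $w>0$ in $\mathbb H^-$. For $q=2^*$, ground states exist by [MN, CTW] or [DDPV, Theorem 1.1].

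**Lemma 1.** We have $S(\mathbb H)<S(\mathbb R^n)$. Every ground state is radial in $x'$ after a horizontal translation.

*Proof.* For $q=2^*$ the inequality is proved in [CTW, DDPV]. For $q<2^*$, $S(\mathbb R^n)$ has a positive minimizer $U$ that tends to $0$ at infinity [FLS]. Put $U_d=U(\cdot-de_n)$. Then
$$S(\mathbb H)\le\Big(S(\mathbb R^n)-\int_{\mathbb H^-}U_d^2\Big)\Big(1-\int_{\mathbb H^-}U_d^q\Big)^{-2/q}<S(\mathbb R^n)$$
for large $d$, because $\int_{\mathbb H^-}U_d^q=o\big(\int_{\mathbb H^-}U_d^2\big)$.

For the symmetry we use polarization. Take a vertical hyperplane that bisects $\int_{\mathbb H}w^q$, with reflection $x\mapsto\bar x$, and let $P$ be one side. Exchange the values at mirror points so that the larger lies in $P$. This preserves the norms. With $d(x)=w(x)-w(\bar x)$, it lowers the energy by a positive multiple of
$$\iint_{Q_{\mathbb H}\cap P^2}\big(|d(x)d(y)|-d(x)d(y)\big)\big(K(x-y)-K(x-\bar y)\big).$$
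By minimality, $d$ has one sign in $\mathbb H\cap P$. Since the hyperplane bisects, $d=0$ there, and then everywhere by (2).

After a translation, $w$ is thus even in $x_1,\dots,x_{n-1}$. Every vertical hyperplane through $0$ then bisects, so $w$ is radial in $x'$. ∎

We always centre ground states in this way.

**Lemma 2.** (i) If $q=2^*$, then $S_\lambda\le S(\mathbb H)$, and strict inequality implies that $S_\lambda$ is attained.

(ii) Let $q\le2^*$, $\lambda_k\to\infty$, and let $u_k$ minimize $S_{\lambda_k}$. Along a subsequence there are boundary points $z_k\to z$, scales $\varepsilon_k\to0$ and a ground state $w$ such that $v_k=\varepsilon_k^{n/q}u_k(\varepsilon_k\cdot)$ satisfies:

* $v_k\to w$ a.e. in $\mathbb R^n$;
* $v_k1_{\Omega_k}\to w1_{\mathbb H}$ in $L^q$, and also in $L^2$ if $q<2^*$;
* the integrands of $\mathcal E_{\Omega_k}(v_k)$ converge in $L^1(\mathbb R^{2n})$ to that of $\mathcal E_{\mathbb H}(w)$.

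*Proof.* Put
$$m_k=\lambda_k\varepsilon_k^{2s},\qquad\Sigma_k=\varepsilon_k^{2s-n+2n/q}S_{\lambda_k},\qquad N_k(\phi)=\mathcal E_{\Omega_k}(\phi)+m_k\int_{\Omega_k}\phi^2.$$
For rescaled minimizers,
$$N_k(\phi)\ge\Sigma_k\|\phi\|^2_{L^q(\Omega_k)},\qquad N_k(v_k,\phi)=\Sigma_k\int_{\Omega_k}v_k^{q-1}\phi.\tag{12}$$
If $q<2^*$, take $\varepsilon_k=\lambda_k^{-1/(2s)}$. If $q=2^*$, then $\Sigma_k=S_{\lambda_k}$ at any scale. Concentrating a fixed $C_c^\infty$ function at a boundary point gives $\limsup\Sigma_k\le S(\mathbb H)$ in the first case, and $S_\lambda\le S(\mathbb H)$ for every $\lambda$ in the second.

*Nonvanishing.* We claim that $\int_{\Omega_k\cap B_1(y_k)}v_k^2\ge c$ for suitable $y_k$. For $q<2^*$, this follows by summing the Sobolev inequality over unit cells, as in Lions' vanishing lemma.

For $q=2^*$, we use the inequality of [PP, Theorem 1]:
$$\|u\|_{2^*}^2\le C\,\mathcal E_{\mathbb R^n}(u)^{2/2^*}\Big(\sup_{y,\varepsilon}\varepsilon^{-2s}\int_{B_\varepsilon(y)}u^2\Big)^{1-2/2^*}.$$
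Apply it to the extension of $u_k|_\Omega$ by local reflections, which is bounded both in $H^s$ and for the displayed supremum. This provides $\varepsilon_k$ and $y_k$. Since $\|u_k\|_{L^2(\Omega)}\to0$, we have $\varepsilon_k\to0$. Also $m_k$ is bounded, since $cm_k\le N_k(v_k)$.

*The limit.* If $\operatorname{dist}(y_k,\partial\Omega_k)$ stays bounded, centre at a nearest boundary point; then $\Omega_k\to D=\mathbb H$. Otherwise centre at $y_k$; then $\Omega_k\to D=\mathbb R^n$ along a subsequence.

By the energy bound, we may assume that $v_k\rightharpoonup w$ in $L^2_{\rm loc}(\mathbb R^n\setminus\partial D)$ and $v_k\to w$ a.e. in $D$, with $0<\|w\|_{L^q(D)}\le1$. The functions $1_{Q_{\Omega_k}}(v_k(x)-v_k(y))K^{1/2}$ converge weakly in $L^2$. Let $m_k\to m_\infty\ge m$ and $\Sigma_k\to\Sigma\le S(\mathbb H)$. Pass to the limit in the equation and, by density, test with $w$:
$$S(D)\|w\|_{L^q(D)}^2\le\mathcal E_D(w)+m_\infty\int_Dw^2=\Sigma\|w\|^q_{L^q(D)}.$$
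By Lemma 1, this forces $D=\mathbb H$, $\|w\|_{L^q(\mathbb H)}=1$, $\Sigma=S(\mathbb H)$ and $m_\infty=m$.

So $w$ is a ground state and all the norms converge, which gives the strong convergences. Pointwise convergence in $\mathbb H^-$ follows from (2). Moving $z_k$ by $O(\varepsilon_k)$ centres $w$. This proves (ii).

For (i), take a nonnegative minimizing sequence for fixed $\lambda$. By Ekeland's principle, it solves the Euler–Lagrange equation up to $o(1)$ in the dual norm. If its weak limit $u$ is nonzero, then $S_\lambda\|u\|_q^2\le S_\lambda\|u\|_q^q$. Hence $\|u\|_q=1$, and $u$ is a minimizer. Otherwise the sequence tends to $0$ in $L^2(\Omega)$, and the blow-up argument above gives $S_\lambda=S(\mathbb H)$. ∎

### Tail estimates

From now on, assume $n\ge3$ whenever $q=2^*$ and $s\ge1/2$.

Put $r=2$, except when $q=2^*$, $n=3$ and $s\ge3/4$. In that case fix $r\in(\frac3{3-2s},\frac3{2-s})$. Thus $r\ge2$, and $r>\frac n{n-2s}$ whenever $q=2^*$. Set
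$$a=2s-n+\frac{2n}r,\qquad\omega(\varepsilon)=\begin{cases}\varepsilon^{2s},&s<1/2,\\ \varepsilon\log(1/\varepsilon),&s=1/2,\\ \varepsilon,&s>1/2.\end{cases}$$
Then $a=2s$ for $s\le1/2$, and $a>1$ for $s>1/2$. In particular, $\varepsilon^a=O(\omega(\varepsilon))$ always, and $\varepsilon^a=o(\omega(\varepsilon))$ for $s\ge1/2$.

Let $e_w(x,y)=\frac121_{Q_{\mathbb H}}(w(x)-w(y))^2K(x-y)$. We call a sequence $W_k$ a *spike*, with scales $\varepsilon_k\to0$ and ground state profile $w$, if the following hold.

* $W_k$ vanishes outside $B_{4\rho/\varepsilon_k}$, and $W_k\to w$ in $L^r(\mathbb R^n)$.
* The densities $e_k=e_{W_k}1_{\{|x|,|y|<8\rho/\varepsilon_k\}}$ have bounded integrals and converge to $e_w$ in $L^1_{\rm loc}$.
* $T(R):=\sup_k\iint_{|x|,|y|>R}e_k=o(R^{-a})$ as $R\to\infty$.

By Hölder's inequality, every spike satisfies $\varepsilon_k^{2s}\|W_k\|_2^2=O(\varepsilon_k^a)$.

**Lemma 3.** (i) In Lemma 2(ii), $W_k=(\chi_{\rho/\varepsilon_k}v_k)\circ\Phi_k$ is a spike, and
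$$N_k(W_k\circ\Phi_k^{-1})\le\Sigma_k\|W_k\|^2_{L^q(\mathbb H)}+o(\varepsilon_k^a).$$

(ii) If $q=2^*$, $w$ is a ground state and $\varepsilon_k\to0$, then $W_k=\chi_{\rho/\varepsilon_k}w$ is a spike, and
$$\mathcal E_{\mathbb H}(W_k)\le S(\mathbb H)\|W_k\|^2_{L^q(\mathbb H)}+o(\varepsilon_k^a).$$
Moreover, $\int_{\mathbb H\setminus B_R}w^q=O(R^{-a})$.

*Proof.* We first show that $v_k1_{\Omega_k}\to w1_{\mathbb H}$ in $L^r$. Only $q=2^*$ needs an argument. Fix $b\in(1,2)$, test (12) with $v_k\max(v_k,\delta)^{b-2}$, and put $G=v_k\max(v_k,\delta)^{b/2-1}$. As functions of $v_k$, the derivative of the test function is at least $(b-1)(G')^2$. Hence
$$(b-1)\|G\|_{L^q(\Omega_k)}^2\le\int_{\Omega_k}v_k^{q-2}G^2\le\|v_k\|^{q-2}_{L^q(\Omega_k\setminus B_R)}\|G\|^2_{L^q(\Omega_k)}+C_R.$$
For large $R$, the first term on the right is absorbed, uniformly in $k$. Letting $\delta\to0$ bounds $v_k$ in $L^{bq/2}(\Omega_k)$. Choose $b$ with $bq/2<r$ and interpolate.

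It follows that $g_k=\mathcal M(v_k1_{\Omega_k})$ converges in $L^r$. The maps $\Phi_k$ preserve volume and tend to the identity in $C^1_{\rm loc}$. So (5), dominated convergence and Lemma 2 give $W_k\to w$ in $L^r(\mathbb R^n)$ and $e_k\to e_w$ in $L^1_{\rm loc}$.

Let $\eta$ be a cutoff supported in $B_{2\rho/\varepsilon_k}$. By (3), (5), (12) and Hölder's inequality,
$$N_k(\eta v_k)\le\|v_k\|^{q-2}_{L^q(\Omega_k\cap\operatorname{supp}\eta)}\,\Sigma_k\|\eta v_k\|_{L^q(\Omega_k)}^2+C\mathcal R_k(\eta),\tag{13}$$
where
$$\mathcal R_k(\eta)=\iint g_k(x)g_k(y)(\eta(x)-\eta(y))^2K(x-y).$$
The region $|y|>3d_k$, with $d_k=\operatorname{diam}\Omega_k$, is not covered by (5). There $v_k$ is at most $C$ times its mean on $\Omega_k$, and this mean is at most $Cg_k$ on $\{2d_k<|y|<3d_k\}$. So the contribution of that region is also dominated by $C\mathcal R_k(\eta)$.

For $\eta=\chi_R$, the integrand of $\mathcal R_k$ vanishes unless one point lies outside $B_R$. Cauchy–Schwarz, (4) and Hölder's inequality give, uniformly in $k$,
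$$\mathcal R_k(\chi_R)\le CR^{-a}\|g_k\|_r\|g_k\|_{L^r(B_R^c)}=o(R^{-a}).$$

Taking $\eta=\chi_{\rho/\varepsilon_k}$ in (13) proves the energy inequality in (i), and bounds $\iint e_k$.

Now take $\eta=\chi_{\rho/\varepsilon_k}(1-\chi_{R/4})$, with $R\le8\rho/\varepsilon_k$ large. By (12), the first term on the right of (13) is absorbed. So $N_k(\eta v_k)=o(R^{-a})$. Since $|\Phi_k(x)|\ge|x|/2$, this gives $T(R)=o(R^{-a})$.

For (ii), repeat the proof with $v_k=w$, $\Omega_k=\mathbb H$, $\Phi_k=\mathrm{id}$, $m_k=0$ and $\Sigma_k=S(\mathbb H)$. The last assertion follows from the bound on $N_k(\eta w)$ and the Sobolev inequality. ∎

## 6. The effect of curvature

**Proposition 4.** Let $W_k$ be a spike with profile $w$, and let $z_k\to z$ be any boundary points. Then
$$\mathcal E_{\Omega_k}(W_k\circ\Phi_k^{-1})=\mathcal E_{\mathbb H}(W_k)-\big(\gamma(w)\mathcal H_s(z)+o(1)\big)\,\omega(\varepsilon_k),\tag{14}$$
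where, for a constant $c(n,s)>0$,
$$\gamma(w)=c(n,s)\int_{\mathbb H^-}w^2\qquad(s\le1/2),\tag{15}$$
$$\gamma(w)=\frac{n+2s}{2(n-1)}\iint\frac{(x_n-y_n)(|x'|^2-|y'|^2)}{|x-y|^2}\,e_w\qquad(s>1/2).\tag{16}$$

*Proof.* It suffices to argue along subsequences, so we may assume that the coordinate frames and the functions $f$ converge. Write $\varepsilon=\varepsilon_k$ and $W=W_k$. The difference of the two energies is $\frac12\iint(W(x)-W(y))^2\Delta_k$, where
$$\Delta_k=1_{Q_{\Omega_k}}(\Phi_kx,\Phi_ky)K(\Phi_kx-\Phi_ky)-1_{Q_{\mathbb H}}(x,y)K(x-y),\qquad|\Delta_k|\le CK(x-y).$$

Fix $\delta\in(0,\rho)$. Call a pair $(x,y)$ *short* if $|x-y|\le\delta/\varepsilon$, and *long* otherwise. A short pair that contributes has both points in $B_{5\rho/\varepsilon}$, where the two indicators agree. By Taylor's formula, its integrand is
$$\Big[-\varepsilon\Lambda(x,y)+O\big(\varepsilon(|x|+|y|)\,\vartheta(\varepsilon|x|+\varepsilon|y|)\big)\Big]e_k,\tag{17}$$
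where $\vartheta$ is a bounded increasing modulus of continuity and
$$\Lambda(x,y)=\frac{n+2s}2\,\frac{(x_n-y_n)(Ax'\cdot x'-Ay'\cdot y')}{|x-y|^2}=O(|x|+|y|).$$
Note that $|x|+|y|\le|x-y|+2\min(|x|,|y|)$. Also, for $s\le1/2$,
$$\varepsilon\iint\min(|x|,|y|)\,e_k\le\varepsilon\int_0^{8\rho/\varepsilon}T(R)\,dR=o(\omega(\varepsilon)).\tag{18}$$

**Case $s<1/2$.** We have $\iint_{|x-y|\le\ell}|x-y|e_k\le C\|W\|_2^2\,\ell^{1-2s}$. With (18), the short pairs therefore contribute $(O(\delta^{1-2s})+o(1))\varepsilon^{2s}$.

On long pairs, expand the square. By Young's inequality, the mixed term is bounded by
$$C_\delta\,\varepsilon^{2s}\|W\|_2\|W\|_{L^2(|x|>\delta/(2\varepsilon))}=o(\varepsilon^{2s}).$$
The remaining terms equal $\varepsilon^{2s}\int W^2b_k$, where $b_k(x)=\varepsilon^{-2s}\int_{|x-y|>\delta/\varepsilon}\Delta_k\,dy$ satisfies $|b_k|\le C_\delta$. Rescaling $y$ shows that
$$b_k(x)\to\begin{cases}\displaystyle\int_{\Phi(B_\delta)^c}K-\int_{B_\delta^c}K,&x\in\mathbb H,\\[2mm]\displaystyle\int_{\Omega\setminus\Phi(B_\delta)}K-\frac12\int_{B_\delta^c}K,&x\in\mathbb H^-.\end{cases}$$
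The sets $\Phi(B_\delta)$ and $B_\delta$ differ within a shell of radius $\delta$ and width $O(\delta^2)$. So these limits are $O(\delta^{1-2s})$ and $-\frac12\mathcal H_s(z)+O(\delta^{1-2s})$, respectively. Letting $k\to\infty$ and then $\delta\to0$ proves (14), with $c(n,s)=1/2$.

**Case $s=1/2$.** Long pairs contribute $O_\delta(\varepsilon)$. For fixed $\ell$, pairs with $|x-y|\le\ell$ contribute $O(\ell\varepsilon)+o(\omega)$.

In the remaining region, restrict by symmetry to $|x|\le|y|$, and put $h=y-x$. The bracket in (17) equals
$$-\varepsilon\Lambda(0,h)+O\big(\varepsilon|x|+\varepsilon|h|\vartheta(3\delta)\big).$$
By (18), this region contributes
$$-\varepsilon\int_{\ell<|h|<\delta/\varepsilon}\big[\Lambda(0,h)+O(\vartheta(3\delta)|h|)\big]K(h)I_k(h)\,dh+o(\omega),$$
where
$$I_k(h)=\int_{|x|\le|x+h|}(W(x)-W(x+h))^2\,1_{Q_{\mathbb H}}(x,x+h)\,dx.$$
The functions $I_k$ are uniformly bounded. In the last integral $|x+h|\ge|h|/2$. Since $W_k\to w$ in $L^2$,
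$$I_k(h)=\int_{\mathbb H}w^2+1_{\{h_n>0\}}\int_{\mathbb H^-}w^2+o(1)$$
as $k,|h|\to\infty$, uniformly when $|h_n|/|h|$ is bounded below.

The function $\Lambda(0,h)K(h)$ is odd in $h_n$ and homogeneous of degree $-n$. Its integral over the upper unit hemisphere is a positive multiple of $\operatorname{tr}A$. Divide by $\varepsilon\log(1/\varepsilon)$, and let $k\to\infty$, then $\ell\to\infty$, then $\delta\to0$. This gives (14).

**Case $s>1/2$.** Long pairs contribute at most $C_\delta\varepsilon^{2s}\|W\|_2^2=O_\delta(\varepsilon^a)=o(\varepsilon)$. Moreover,
$$\iint_{|x|<R,\ |y|>2R}e_k\le CR^{-2s}\int W^2(1+|x|/R)^{-n-2s}\le CR^{-a}.$$
Together with the bound on $T$, this gives $\iint_{|x|+|y|>R}e_k\le CR^{-a}$.

Since $a>1$, it follows that $(|x|+|y|)e_k\to(|x|+|y|)e_w$ in $L^1$. By (17), the short pairs contribute $-\varepsilon\iint\Lambda e_w+o(\varepsilon)$. As $w$ is radial in $x'$, we may replace $A$ by $\frac{\operatorname{tr}A}{n-1}I$. This gives (14) and (16). ∎

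The ground state is not explicit, and the integrand in (16) changes sign. At the critical exponent, a conformal vector field determines the sign of the integral.

**Proposition 5.** If $q=2^*$, $s>1/2$ and $n\ge3$, then every ground state satisfies
$$\gamma(w)=\frac{n-2s}{2(n-1)}\int_{\mathbb H^-}w(x)^2\int_{\mathbb H}(y_n-x_n)K(x-y)\,dy\,dx>0.$$

*Proof.* By Lemma 3(ii) and the last case above, $\iint(|x|+|y|)e_w$ and $\int_{\mathbb H}|x|w^q$ are finite. For a vector field $X$, put
$$\Theta(X)=\iint\Big[\operatorname{div}X(x)+\operatorname{div}X(y)-(n+2s)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\Big]e_w-\frac2qS(\mathbb H)\int_{\mathbb H}w^q\operatorname{div}X.$$

If $X\in C_c^\infty$ is tangent to $\partial\mathbb H$, its flow $\Psi_t$ preserves $\mathbb H$. By a change of variables, $\Theta(X)$ is the derivative at $t=0$ of
$$\mathcal E_{\mathbb H}(w\circ\Psi_t^{-1})-S(\mathbb H)\|w\circ\Psi_t^{-1}\|^2_{L^q(\mathbb H)}.$$
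So $\Theta(X)=0$ by minimality. This extends to homogeneous quadratic fields tangent to $\partial\mathbb H$, by dominated convergence, since $|D(\chi_RX)|\le C|x|$.

Consider $Z=\frac12|x|^2e_n-x_nx$. The field $Z-\frac12|x'|^2e_n$ vanishes on $\partial\mathbb H$. Therefore
$$\Theta(Z)=\Theta\big(\tfrac12|x'|^2e_n\big)=-(n-1)\gamma(w).$$
We have $\operatorname{div}Z=-nx_n$ and $(Z(x)-Z(y))\cdot(x-y)=-\frac{x_n+y_n}2|x-y|^2$. Since $2n/q=n-2s$, we obtain
$$\frac{n-1}{n-2s}\,\gamma(w)=\iint\frac{x_n+y_n}2\,e_w-S(\mathbb H)\int_{\mathbb H}x_nw^q.\tag{19}$$

Let $\ell_R=x_n\chi_R$. Testing the equation of $w$ with $\ell_Rw$ gives
$$\iint\frac{\ell_R(x)+\ell_R(y)}2\,e_w-S(\mathbb H)\int_{\mathbb H}\ell_Rw^q=-\frac12\mathcal E_{\mathbb H}(\ell_R,w^2).$$
As $R\to\infty$, the left side tends to the right side of (19). Symmetrizing, first on $\{|x-y|>\delta\}$ and then letting $\delta\to0$, we find
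$$-\mathcal E_{\mathbb H}(\ell_R,w^2)=-\int_{\mathbb H}w^2(-\Delta)^s\ell_R+\int_{\mathbb H^-}w(x)^2\int_{\mathbb H}(\ell_R(y)-\ell_R(x))K(x-y)\,dy\,dx.$$
We have $|(-\Delta)^s\ell_R|\le CR^{1-2s}(1+|x|/R)^{-n-2s}$ and $w\in L^r$. So the first term is $O(R^{1-a})$, which tends to $0$. In the second term, $\ell_R(y)-\ell_R(x)$ is nonnegative and increases to $y_n-x_n$. Monotone convergence completes the proof. ∎

## 7. Proofs of Theorems A and B

The first assertion of Theorem A is Lemma 2(i).

**Proof of Theorem A(a).** Choose $z$ with $\mathcal H_s(z)>0$, for example a point of $\overline\Omega$ farthest from the origin. Let $W_k$ be the spike of Lemma 3(ii), and use $W_k\circ\Phi_k^{-1}$, placed at $z$, as a competitor. The term containing $\lambda$ is $O(\lambda\varepsilon_k^a)=o(\omega(\varepsilon_k))$. By Proposition 4,
$$S_\lambda\le S(\mathbb H)-\big(\gamma(w)\mathcal H_s(z)+o(1)\big)\omega(\varepsilon_k).$$
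By (15) or Proposition 5, $\gamma(w)>0$. So $S_\lambda<S(\mathbb H)$. Constants have quotient $\lambda|\Omega|^{2s/n}$, so they are not minimizers for large $\lambda$. ∎

**Proof of Theorem A(b).** Suppose that $S_{\lambda_k}<S(\mathbb H)$ for some $\lambda_k\to\infty$. Then minimizers exist; let $W_k$ be the spike of Lemma 3(i). That lemma and Proposition 4 give
$$S(\mathbb H)\|W_k\|_{L^q(\mathbb H)}^2+m_k\int_{\mathbb H}W_k^2\le N_k(W_k\circ\Phi_k^{-1})+O(\varepsilon_k^{2s})\le S(\mathbb H)\|W_k\|_{L^q(\mathbb H)}^2+O(\varepsilon_k^{2s}).$$
Here $m_k=\lambda_k\varepsilon_k^{2s}$ and $\int_{\mathbb H}W_k^2\to\int_{\mathbb H}w^2>0$. So $\lambda_k$ is bounded, a contradiction.

Hence $S_\lambda=S(\mathbb H)$ for large $\lambda$. The function $\lambda\mapsto S_\lambda$ is concave and nondecreasing, and it tends to $0$ as $\lambda\to0$. Let $\lambda_*$ be the least $\lambda$ with $S_\lambda=S(\mathbb H)$. A minimizer for some $\lambda>\lambda_*$ would give $S_{\lambda_*}<S_\lambda$, which is impossible. ∎

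**Proof of Theorem B.** Lemma 2 gives $u_k^q1_\Omega\,dx\rightharpoonup\delta_z$ with $z\in\partial\Omega$. As in [dPF], we compare energies, so we need neither uniqueness nor nondegeneracy of $w$.

Let $W_k$ be the spike of Lemma 3(i). Fix any $\tilde z\in\partial\Omega$, and define $\tilde\Omega_k$ and $\tilde\Phi_k$ at $\tilde z$ with the same scales. The functions $W_k\circ\Phi_k^{-1}$ on $\Omega_k$ and $W_k\circ\tilde\Phi_k^{-1}$ on $\tilde\Omega_k$ have exactly the same $L^2$ and $L^q$ norms. The first is a minimizer up to $o(\varepsilon_k^a)$, and the second is a competitor. Hence
$$\mathcal E_{\Omega_k}(W_k\circ\Phi_k^{-1})\le\mathcal E_{\tilde\Omega_k}(W_k\circ\tilde\Phi_k^{-1})+o(\omega(\varepsilon_k)).$$
Applying Proposition 4 to both sides gives
$$\gamma(w)\mathcal H_s(z)\ge\gamma(w)\mathcal H_s(\tilde z).$$
Under the hypotheses of the theorem, $\gamma(w)>0$ by (15) or Proposition 5. So $z$ maximizes $\mathcal H_s$. ∎
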